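\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\pc}{p_c}
\newcommand{\pl}{\tilde p_c}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ee}{\overline{\mathbb{E}}}
\newcommand{\ebd}{\partial_E}

\title{On the equality of two critical probabilities\\ for unimodular random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beringer, Pete and Tim\'ar showed that, for bounded degree unimodular random graphs, the percolation critical probability $\pc$ equals the threshold $\pl$ of Duminil-Copin and Tassion. We give a short, self-contained proof that needs no bound on the degrees. For the harder inequality, $\pl\ge\pc$, we count the edges between the $p$-cluster of the root and the $q$-clusters of the complement of a finite set, revealing the two in either order. This replaces Russo's formula, pivotal edges and the integration of a differential inequality. The only facts about percolation that we use are monotonicity and the independence of disjoint sets of edges.
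\end{abstract}

\section{Introduction}

\subsection{Motivation and results}

The critical probability $\pc$ of Bernoulli percolation is defined through infinite clusters, but on a transitive graph it can also be recognised from finite sets. Duminil-Copin and Tassion \cite{DCT,DCTZd} considered the expected number $\phi_p(o,S)$ of open boundary edges of a finite set $S$ that the root $o$ reaches from within $S$. They defined $\pl$ as the supremum of those $p$ for which some $S$ has $\phi_p(o,S)<1$, and proved that $\pl=\pc$. This gave a short proof of the sharpness theorem of Menshikov \cite{M} and Aizenman and Barsky \cite{AB}.

Beringer, Pete and Tim\'ar \cite[Theorem 1.1]{BPT} extended the equality to unimodular random graphs of bounded degree, although sharpness itself can fail there. The purpose of this note is to give a simpler proof of their theorem. The precise definitions are in Subsection~\ref{ss.def}.

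\begin{theorem}\label{main}
Every locally finite unimodular random rooted graph, in particular every one of bounded degree, satisfies $\pc=\pl$.
\end{theorem}

In \cite{BPT}, the inequality $\pl\le\pc$ is proved by building an auxiliary tree of paths and applying the BK inequality along it. The reverse inequality comes from the differential inequality of \cite{DCT}, averaged over the possible balls around the root and then integrated. Later work has treated fixed graphs without any symmetry. Tang \cite{T} showed that $\pc=\sup\{p:\inf_S\phi_p(o,S)=0\}$ on every infinite, connected, locally finite graph, and Li has a related characterisation for site percolation; see \cite[Lemma 2.1]{Li} and the references there. Thus the removal of the degree bound is within reach of known methods. Vanneuville \cite{V1,V2} proved sharpness without differential inequalities, by stochastic domination along an exploration. His results give exponential decay on transitive graphs, a conclusion that is false in the present setting \cite[Section 2.2]{BPT}.

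The shortest earlier route to $\pl\ge\pc$ that we know is that of \cite{DCT,DCTZd}, which Tang also follows. One differentiates a connection probability using Russo's formula, expresses the sum over pivotal edges in terms of $\phi_p$, and integrates over an interval of parameters. Here we use just two parameters $p<q$. Let $K$ be the $p$-cluster of the root, let $W$ be the set of vertices $q$-connected to the complement of a large finite set, and let $N$ be the number of edges between $K$ and $W$. On the event that $K$ and $W$ are disjoint, we make two observations.
\begin{itemize}
\item If $K$ is revealed first, the integral of $\big(\frac{1-p}{1-q}\big)^N$ is seen to be at most $1$.
\item If $W$ is revealed first, the conditional mean of $N$ is seen to be $\phi_p(o,W^c)/p$.
\end{itemize}
For $q<\pc$ this event has probability close to $1$. So $N$ has a small mean, and $\phi_p(o,W^c)$ is small for some value of $W$.

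Several ingredients are borrowed. The random set $W^c$ and the conditioning on it are from \cite{DCT}. Counting the edges where clusters at two parameters touch is a known sprinkling device in the supercritical phase. The closest instances are Hutchcroft \cite[Proposition 2.1]{H} and Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite[Section 2]{DERST}, where an event is likewise estimated by conditioning on either cluster. There the finite cluster has the larger parameter. What is new here, as far as we know, is the exact identity \eqref{Kfirst}, in which it has the smaller one, and its use to produce sets with small $\phi_p$. For $\pl\le\pc$ we claim no new idea. We use the last-exit decomposition of \cite{DCT,DCTZd}, which goes back to Hammersley \cite{Ham}, together with the rescaling of $p$ and the change of root from \cite{BPT}. The standard device of taking a supremum over the vertices then makes the tree of paths unnecessary.

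\subsection{Notation}

\noindent\textbf{Graphs.} All graphs $G=(V,E)$ are connected and locally finite. For $S\subseteq V$, the set $\ebd S$ consists of the edges $e$ with one endpoint $e^-$ in $S$ and the other endpoint $e^+$ outside $S$. An edge or a path is \emph{in} $S$ if all its vertices belong to $S$. Paths of length zero are allowed.

\medskip
\noindent\textbf{Unimodular random graphs.} Let $(G,o)$ be a random rooted graph with law $\mu$ and expectation $\ee$. It is \emph{unimodular} \cite{AL} if
\[
\ee\sum_{x\in V}f(G,o,x)=\ee\sum_{x\in V}f(G,x,o)
\]
for every non-negative Borel function $f$ on isomorphism classes of doubly rooted graphs.

\medskip
\noindent\textbf{Percolation.} The edges of a fixed graph receive independent labels, uniform on $[0,1]$, and $\pr$ and $\ex$ refer to these labels only. An edge is \emph{$p$-open} if its label is at most $p$, and \emph{$p$-closed} otherwise. The \emph{$p$-cluster} of $x$ is the set of vertices joined to $x$ by $p$-open paths, and $\theta_p(x)$ is the probability that it is infinite. We write $\ex[X;D]$ for $\ex[X\mathbf 1_D]$.

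\subsection{Critical probabilities}\label{ss.def}

For a finite set $S\ni x$, let $K_S$ be the set of vertices joined to $x$ by $p$-open paths in $S$. Define
\[
\phi_p(x,S):=p\sum_{e\in\ebd S}\pr(e^-\in K_S),
\qquad
\phi_p^*(x):=\inf_{S\ni x\text{ finite}}\phi_p(x,S).
\]
Both $\theta_p(x)$ and $\phi_p(x,S)/p$ are non-decreasing in $p$. The quantities $\theta_p(o)$ and $\phi_p^*(o)$ are Borel functions of $(G,o)$, being decreasing limits of functions of balls around $o$. As in \cite[Section 1.3]{BPT}, we set
\begin{align*}
\pc&:=\sup\{p\in[0,1]:\ \theta_p(o)=0\ \ \mu\text{-a.s.}\},\\
\pl&:=\sup\{p\in[0,1]:\ \phi^*_p(o)<1\ \ \mu\text{-a.s.}\}.
\end{align*}
The definitions in \cite{BPT} are made for extremal $\mu$, when $\pc$ is the almost sure value of the critical probability of $G$. We do not need extremality. Corollary~\ref{fixed} also gives a form of the equality that holds for each instance of $G$ separately.

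Unimodularity enters only through the following standard fact \cite[Lemma 2.3]{AL}.

\begin{rem}\label{root}
If a Borel property holds almost surely at the root, then almost surely it holds at every vertex. Indeed, let $f(G,x,y)$ be the indicator that the property fails at $x$. Then $\sum_x f(G,o,x)=0$ almost surely, so the expected number $\ee\sum_x f(G,x,o)$ of vertices where it fails is zero.
\end{rem}

\section{Equality of the critical probabilities}

Each half of Theorem~\ref{main} comes from an inequality, \eqref{upper} or \eqref{lower}, that is valid on an arbitrary fixed graph. After the proof we record what these inequalities give for such graphs, and show by an example that the change of root cannot be omitted.

\subsection{Positive results}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{The inequality $\pl\le\pc$.} Fix a graph, a vertex $x$ and a finite set $S\ni x$, and put $M:=\sup_{y\in V}\theta_p(y)$. If the $p$-cluster of $x$ is infinite, then some infinite self-avoiding $p$-open path starts at $x$. Let $e$ be the edge on which it leaves $K_S$ for the last time. The far endpoint of $e$ is not in $S$, since otherwise it would belong to $K_S$. So there are $e\in\ebd S$ and $A\subseteq S$ with $e^-\in A$ for which the following three events occur:
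\begin{itemize}
\item $K_S=A$;
\item $e$ is $p$-open;
\item an infinite self-avoiding $p$-open path from $e^+$ avoids $A$.
\end{itemize}
For fixed $e$ and $A$ these events are independent. The first depends on edges in $S$ with an endpoint in $A$, the second on $e$, and the third on edges with no endpoint in $A$. A union bound gives
\begin{equation}\label{upper}
\theta_p(x)\le\sum_{e\in\ebd S}\ \sum_{A\ni e^-}\pr(K_S=A)\,p\,M=\phi_p(x,S)\,M.
\end{equation}

Now let $0<p<\pl$, and choose $q>p$ such that $\phi^*_q(o)<1$ almost surely. By Remark~\ref{root}, almost surely every vertex $x$ satisfies $\phi_p^*(x)\le\frac pq\,\phi_q^*(x)<\frac pq$. Then \eqref{upper} gives $M\le\frac pq M$, so $M=0$. Hence $p\le\pc$.

\medskip
\noindent\textbf{The inequality $\pl\ge\pc$.} Fix a graph, a vertex $x$, a finite set $\Lambda\ni x$ and parameters $0<p<q<1$, and put $\lambda:=\frac{1-p}{1-q}>1$. Let $K$ be the $p$-cluster of $x$, and let $W$ be the set of vertices joined to $V\setminus\Lambda$ by $q$-open paths. Thus $W\supseteq V\setminus\Lambda$, and for any $B\supseteq V\setminus\Lambda$ we have $W=B$ if and only if
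\begin{equation}\label{W}
\begin{gathered}
\text{each vertex of $B$ is joined to $V\setminus\Lambda$ by a $q$-open path in $B$,}\\
\text{and all edges of $\ebd B$ are $q$-closed.}
\end{gathered}
\end{equation}
The event $D:=\{x\notin W\}$ is the event that $K$ and $W$ are disjoint. On $D$, let $N$ be the number of edges between $K$ and $W$.

\smallskip
\emph{Revealing $K$ first.} For $x\in A\subseteq\Lambda$, let $W_A$ be defined like $W$, but in the graph with the vertices of $A$ deleted. Let $B\supseteq V\setminus\Lambda$ be disjoint from $A$, and let $n$ be the number of edges between $A$ and $B$. By \eqref{W}, we have $W=B$ if and only if $W_A=B$ and these $n$ edges are $q$-closed.

The event $K=A$ says that the $p$-open edges in $A$ connect $A$, and that all edges of $\ebd A$ are $p$-closed. It is independent of $W_A$, which depends only on edges with no endpoint in $A$. Given $K=A$ and $W_A=B$, the labels of the $n$ edges are independent and uniform on $(p,1]$, so they all exceed $q$ with probability $\lambda^{-n}$. Therefore
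\[
\lambda^n\,\pr(K=A,\,W=B)=\pr(K=A)\,\pr(W_A=B).
\]
Summing over $B$ and then over $A$, we get
\begin{equation}\label{Kfirst}
\ex\big[\lambda^N;D\big]=\pr(K\subseteq\Lambda)\le1.
\end{equation}

\emph{Revealing $W$ first.} Let $x\in S\subseteq\Lambda$. By \eqref{W}, the event $W=V\setminus S$ is independent of the edges in $S$, and on this event no $p$-open edge leaves $S$. So on this event $K=K_S$, and $N$ counts the edges $e\in\ebd S$ with $e^-\in K_S$. Summing over $S$, we get
\begin{equation}\label{Wfirst}
\ex[N;D]=\sum_{S}\pr(W=V\setminus S)\,\frac{\phi_p(x,S)}p\ \ge\ \pr(D)\,\frac{\phi_p^*(x)}p.
\end{equation}

Since $\lambda^N\ge1+(\lambda-1)N$, the bounds \eqref{Kfirst} and \eqref{Wfirst} give
\[
\pr(D)\Big(1+\frac{\lambda-1}p\,\phi_p^*(x)\Big)\le1.
\]
The event $D$ says that the $q$-cluster of $x$ is contained in $\Lambda$. Letting $\Lambda$ increase to $V$, we obtain
\begin{equation}\label{lower}
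\big(1-\theta_q(x)\big)\Big(1+\frac{q-p}{p(1-q)}\,\phi_p^*(x)\Big)\le1.
\end{equation}

Now let $0<p<q<\pc$. Almost surely $\theta_q(o)=0$, and then \eqref{lower} forces $\phi_p^*(o)=0$. Hence $p\le\pl$.
\end{proof}

For a fixed graph, write $\pc(G):=\sup\{p:\theta_p(x)=0\text{ for all }x\in V\}$. The same proof gives the bond analogue of Li's characterisation, and the mean-field bound of \cite{DCT}.

\begin{cor}\label{fixed}
Every connected, locally finite graph $G$ satisfies
\[
\pc(G)=\sup\{p\in[0,1]:\ \phi_p^*(x)<1\text{ for all }x\in V\}.
\]
Moreover, if $0<p<q<1$ and $\phi_p^*(x)\ge1$, then $\theta_q(x)\ge\frac{q-p}{q(1-p)}$.
\end{cor}

\begin{proof}
If $\phi_q^*(x)<1$ for all $x$, then \eqref{upper} gives $M\le\frac pqM$, hence $M=0$, for each $0<p<q$. If $0<p<q<\pc(G)$, then \eqref{lower} gives $\phi_p^*(x)=0$ for all $x$. This proves the equality. The last claim follows by rearranging \eqref{lower}.
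\end{proof}

\begin{rem}
Let $h(t)$ be the probability that the $t$-cluster of $x$ is not contained in $\Lambda$. The identity \eqref{Kfirst} can be written as $h(q)-h(p)=\ex[\lambda^N-1;D]$. Dividing by $q-p$, letting $q\downarrow p$ and using \eqref{Wfirst} recovers the differential inequality of \cite{DCT}. In this sense \eqref{Kfirst} is an exact two-parameter form of their computation, and it can be checked directly.
\end{rem}

\subsection{A counterexample}

The inequality $\pl\ge\pc$ used nothing about the law of $(G,o)$. The reverse inequality does need an assumption that links the root to the other vertices.

\begin{exa}
Attach a single leaf $o$ to the $3$-regular tree, and take it as the root. Then $\phi_p(o,\{o\})=p$, so this deterministic, non-unimodular rooted graph has $\pl=1$, while $\pc=1/2$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.~J.~Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.

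\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{BPT} D.~Beringer, G.~Pete and \'A.~Tim\'ar. On percolation critical probabilities and unimodular random graphs. \emph{Electron. J. Probab.} 22 (2017), no.~106, 1--26. arXiv:1609.07043.

\bibitem{DERST} S.~Diskin, P.~Easo, R.~R.~Radhakrishnan, B.~Sudakov and V.~Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.

\bibitem{DCT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343 (2016), 725--745.

\bibitem{DCTZd} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation on $\mathbb Z^d$. \emph{Enseign. Math.} 62 (2016), 199--206.

\bibitem{Ham} J.~M.~Hammersley. Percolation processes: lower bounds for the critical probability. \emph{Ann. Math. Statist.} 28 (1957), 790--795.

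\bibitem{H} T.~Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. arXiv:2207.05226.

\bibitem{Li} Z.~Li. Recursive packing bounds for supercritical disconnection in Bernoulli site percolation. arXiv:2601.09950.

\bibitem{M} M.~V.~Menshikov. Coincidence of critical points in percolation problems. \emph{Soviet Math. Dokl.} 33 (1986), 856--859.

\bibitem{T} P.~Tang. A note on some critical thresholds of Bernoulli percolation. arXiv:2012.01135.

\bibitem{V1} H.~Vanneuville. Sharpness of Bernoulli percolation via couplings. arXiv:2201.08223.

\bibitem{V2} H.~Vanneuville. Exponential decay of the volume for Bernoulli percolation: a proof via stochastic comparison. arXiv:2304.12110.

\end{thebibliography}

\end{document}
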